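# A short proof of the supremum asymptotics for a Gaussian process over a Weibullian time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X(t):t\ge0\}$ be a centered Gaussian process with stationary increments, whose variance function is convex and regularly varying with index greater than one. Arendarczyk and Dębicki proved that $\mathbb P(\sup_{t\in[0,T]}X(t)>u)\sim\mathbb P(X(T)>u)$ as $u\to\infty$ for an independent Weibullian time $T$. We derive this theorem, under weaker assumptions, from a single comparison with a Brownian motion crossing a straight line.

*Keywords:* exact asymptotics; Gaussian process; random interval; Slepian's inequality.

## 1. Introduction

For many centered Gaussian processes $\{X(t)\}$ whose variance is largest at the right end of $[0,T]$, the supremum has the same tail as the terminal value:

$$\mathbb P\Big(\sup_{t\in[0,T]}X(t)>u\Big)=\mathbb P\big(X(T)>u\big)(1+o(1))\qquad\text{as }u\to\infty;\tag{1}$$

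see [8, 10] for deterministic $T$. Fluid queues and subordinated Gaussian processes lead to the same question for a random $T$ independent of $\{X(t)\}$. The answer then depends on the tail of $T$. Regularly varying tails produce asymptotics of a different type [5].

Arendarczyk and Dębicki [1, Theorem 3.1] established (1) for Weibullian $T$ and a class of processes with stationary increments and convex variance. Their proof compares $X$ with a stationary process having covariance $\exp(-|t|^{\alpha_\infty})$. It then applies Pickands' lemma, Pickands' theorem and Borell's inequality, uniformly over time windows that depend on $u$. Dębicki, Farkas and Hashorva [3, Theorem 3.2] extended the result to log-Weibullian $T$ by reusing these estimates.

The purpose of this note is to prove (1) without that theory. We need only Slepian's inequality and the exponential law of the supremum of a Brownian motion with negative drift. Together they give an explicit bound (Lemma 2.1), from which the result (Theorem 3.1) follows in a few lines. Two hypotheses of [1] on the variance turn out to be unnecessary, and the tail of $T$ enters only through a doubling condition.

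Two ideas are taken from earlier work. Splitting the range of $T$, and treating a neighborhood of the endpoint separately, follows [1]. Slepian's comparison of a process with convex variance $\sigma^2$ to the time-changed Brownian motion $W(\sigma^2(t))$ is well known; see, e.g., [4, Lemma 2.1] and [2]. That comparison loses a factor of $2$ in (1). The step that we have not seen elsewhere is the choice of a reversed and slowed Brownian clock, which brings the factor arbitrarily close to $1$.

Section 2 contains the assumptions and the key lemma, Section 3 the main result, and Section 4 the proofs.

## 2. Notation and preliminary results

Throughout, $\{X(t):t\ge0\}$ is a centered Gaussian process with stationary increments and a.s. continuous paths, and $X(0)=0$. We write $\sigma^2(t)=\operatorname{Var}X(t)$ and $M(t)=\sup_{s\in[0,t]}X(s)$. The time $T$ is a non-negative random variable independent of $\{X(t)\}$, with distribution function $F_T$. Our assumptions are:

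- **(B1)** $\sigma^2$ is convex on $[0,\infty)$;
- **(B2)** $\sigma^2$ is regularly varying at $\infty$ with index $\alpha_\infty\in(1,2]$;
- **(B3)** $\mathbb P(T>t)>0$ for all $t$, and $\mathbb P(T>2t)/\mathbb P(T>t)\to0$ as $t\to\infty$.

By (B1) and $\sigma(0)=0$,

$$q(t):=\sigma^2(t)/t\quad\text{is non-decreasing on }(0,\infty).$$

Stationarity of increments and the triangle inequality in $L^2$ give $\sigma(2t)\le2\sigma(t)$. So $\sigma(t)>0$ for $t>0$, since otherwise $\sigma(2^nt)=0$ for all $n$, contrary to (B2). It follows that $\sigma$ increases strictly and continuously from $0$ to $\infty$.

Let $\mathcal N$ be a standard normal variable independent of $T$, with density $\varphi$ and tail $\Psi(x)=\mathbb P(\mathcal N>x)$. Recall that $\Psi(x)\le\varphi(x)/x$ for $x>0$, and that $\Psi(x)\sim\varphi(x)/x$ as $x\to\infty$. Let $W$ be a standard Brownian motion. We use two classical facts.

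*Slepian's inequality* ([9]; [7, Corollary 3.12]). Let $\xi,\eta$ be centered Gaussian processes on an interval, with continuous paths and unit variance, such that $\mathbb E\,\xi(s)\xi(r)\ge\mathbb E\,\eta(s)\eta(r)$ for all $s,r$. Then, for every continuous function $c$,

$$\mathbb P\big(\exists s:\ \xi(s)>c(s)\big)\le\mathbb P\big(\exists s:\ \eta(s)>c(s)\big).\tag{2}$$

The cited statement concerns finitely many points, and (2) follows by letting these points increase to a dense set.

*Brownian motion with drift* [6]. For $\mu>0$ and $z\ge0$,

$$\mathbb P\Big(\sup_{v\ge0}\,(W(v)-\mu v)>z\Big)=e^{-2\mu z}.\tag{3}$$

The next lemma, proved in Section 4.1, is the only Gaussian estimate that we need.

**Lemma 2.1.** *Assume (B1) and (B2). Let $0\le a<t$ and $\theta\in(0,1]$ be such that*

$$q(r-s)\le\theta^2q(r)\qquad\text{whenever }a<s<r\le t.\tag{4}$$

*Then, for every $x>0$,*

$$\mathbb P\Big(\sup_{s\in[a,t]}X(s)>x\sigma(t)\Big)\le\Psi(x)+\theta\,\frac{\varphi(x)}{x}.$$

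Since $q$ is non-decreasing, (4) always holds with $\theta=1$. In particular,

$$\mathbb P\big(M(t)>x\sigma(t)\big)\le2\varphi(x)/x\qquad\text{for all }t,x>0.\tag{5}$$

## 3. Main results

**Theorem 3.1.** *If (B1)–(B3) hold, then, as $u\to\infty$,*

$$\mathbb P\Big(\sup_{s\in[0,T]}X(s)>u\Big)=\mathbb P\big(X(T)>u\big)(1+o(1))=\mathbb P\big(\sigma(T)\,\mathcal N>u\big)(1+o(1)).$$

We prove the theorem in Section 4.2.

**Remark 3.1.** Theorem 3.1 contains [1, Theorem 3.1]. There, in addition to (B1) and (B2), it is assumed that $\sigma^2\in C^1$, $\alpha_\infty<2$ and $\sigma^2(t)\le Dt^{\alpha_\infty}$ for all $t\ge0$. The time $T$ is Weibullian, that is,

$$\mathbb P(T>t)\sim Ct^\gamma\exp(-\beta t^\alpha),\qquad\alpha,\beta,C>0,\ \gamma\in\mathbb R.$$

Such a $T$ satisfies (B3), because

$$\frac{\mathbb P(T>2t)}{\mathbb P(T>t)}\sim2^\gamma\exp\big(-\beta(2^\alpha-1)t^\alpha\big)\to0.$$

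**Remark 3.2.** Condition (B3) also holds if only $\log\mathbb P(T>t)\sim-\beta t^\alpha$, which is the setting of [3, Theorem 3.2]. It holds as well for lognormal $T$, and for lighter-than-Weibullian tails such as $\exp(-e^t)$. The extension to lighter tails was conjectured in [1, Remark 3.1], and Theorem 3.1 confirms it for tails satisfying (B3).

## 4. Proofs

### 4.1. Proof of Lemma 2.1

For $s\in(a,t]$, put

$$h(s)=\frac ts-1,\qquad g(s)=1+\theta^2h(s),\qquad\xi(s)=\frac{X(s)}{\sigma(s)},\qquad\eta(s)=\frac{W(g(s))}{\sqrt{g(s)}}.$$

*Correlations.* Let $a<s<r\le t$ and $\rho=\mathbb E\,\xi(s)\xi(r)$. We have $\rho\ge0$, because

$$2\,\mathbb E X(s)X(r)=\sigma^2(s)+\sigma^2(r)-\sigma^2(r-s)\ge0.$$

Moreover, $\sigma^2(r)(1-\rho^2)=\min_{b\in\mathbb R}\operatorname{Var}(X(r)-bX(s))\le\sigma^2(r-s)$. Hence, by (4),

$$1-\rho^2\le\frac{\sigma^2(r-s)}{\sigma^2(r)}\le\theta^2\Big(1-\frac sr\Big).$$

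On the other hand, $g(r)<g(s)\le t/s$, so

$$1-\big(\mathbb E\,\eta(s)\eta(r)\big)^2=1-\frac{g(r)}{g(s)}=\frac{\theta^2(t/s-t/r)}{g(s)}\ge\theta^2\Big(1-\frac sr\Big).$$

Therefore $\mathbb E\,\xi(s)\xi(r)\ge\mathbb E\,\eta(s)\eta(r)$, and (2) applies.

*Reduction to a line.* Monotonicity of $q$ gives $\sigma(t)/\sigma(s)\ge\sqrt{t/s}=\sqrt{1+h(s)}$. Also, $\sqrt{(1+h)(1+\theta^2h)}\ge1+\theta h$ for $h\ge0$, by the Cauchy–Schwarz inequality. Using continuity of paths, these two bounds and (2), we get

$$\begin{aligned}
\mathbb P\Big(\sup_{s\in[a,t]}X(s)>x\sigma(t)\Big)
&\le\mathbb P\big(\exists s\in(a,t]:\ \xi(s)>x\sqrt{1+h(s)}\big)\\
&\le\mathbb P\big(\exists s\in(a,t]:\ \eta(s)>x\sqrt{1+h(s)}\big)\\
&\le\mathbb P\big(\exists h\ge0:\ W(1+\theta^2h)>x(1+\theta h)\big)\\
&=\mathbb P\big(W(1)+E>x\big),
\end{aligned}$$

where, after the substitution $v=\theta^2h$,

$$E=\sup_{v\ge0}\big(W(1+v)-W(1)-xv/\theta\big).$$

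The variable $E$ is independent of $W(1)$, and by (3) it is exponential with rate $2x/\theta$. Since $\varphi(x-z)\le\varphi(x)e^{xz}$ and $\theta\le1$,

$$\mathbb P\big(W(1)+E>x\big)=\Psi(x)+\int_0^\infty\varphi(x-z)e^{-2xz/\theta}\,dz\le\Psi(x)+\frac{\varphi(x)}{x(2/\theta-1)}\le\Psi(x)+\theta\,\frac{\varphi(x)}x.\qquad\square$$

### 4.2. Proof of Theorem 3.1

We first apply Lemma 2.1 to long deterministic intervals.

**Lemma 4.1.** *Assume (B1) and (B2). For each $\varepsilon\in(0,1)$ there is $K>0$ such that*

$$\mathbb P\big(M(t)>x\sigma(t)\big)\le(1+\varepsilon)\Psi(x)\qquad\text{for all }t\ge K,\ x\ge K.$$

*Proof.* Let $\theta=\varepsilon/2$. By (B2), for each $\delta\in(0,1)$,

$$\frac{q(\delta t)}{q((1-\delta)t)}\to\Big(\frac\delta{1-\delta}\Big)^{\alpha_\infty-1}\qquad\text{as }t\to\infty.$$

As $\alpha_\infty>1$, we can fix $\delta$ so small that this ratio is at most $\theta^2$ for all large $t$. Take such a $t$ and put $a=(1-\delta)t$.

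On $[a,t]$ condition (4) holds, since $q(r-s)\le q(\delta t)\le\theta^2q(a)\le\theta^2q(r)$. So Lemma 2.1 applies there. On $[0,a]$ we use (5) at the level $y=x\sigma(t)/\sigma(a)$, for which $y^2\ge x^2t/a\ge(1+\delta)x^2$. Adding the two bounds gives

$$\mathbb P\big(M(t)>x\sigma(t)\big)\le\Psi(x)+\theta\,\frac{\varphi(x)}x+\frac{2\varphi(y)}y\le\Psi(x)+\big(\theta+2e^{-\delta x^2/2}\big)\frac{\varphi(x)}x.$$

The right-hand side does not depend on $t$, and it is asymptotic to $(1+\varepsilon/2)\Psi(x)$ as $x\to\infty$. $\square$

*Proof of Theorem 3.1.* Let $p(u)=\mathbb P(X(T)>u)$. Conditioning on $T$ shows that $p(u)=\mathbb P(\sigma(T)\mathcal N>u)$. In particular,

$$p(u)\ge\mathbb P(T>t)\,\Psi\big(u/\sigma(t)\big)\qquad\text{for all }t,u>0.\tag{6}$$

Since $M(T)\ge X(T)$, only an upper bound for $\mathbb P(M(T)>u)$ is needed. Fix $\varepsilon\in(0,1)$, take $K$ from Lemma 4.1, and define $t_u$ by $\sigma(t_u)=u/K$. Then $t_u\to\infty$ as $u\to\infty$, and for large $u$,

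$$\mathbb P\big(M(T)>u\big)\le\mathbb P\big(M(K)>u\big)+\int_{(K,t_u]}\mathbb P\big(M(t)>u\big)\,dF_T(t)+\mathbb P(T>t_u)=:I_1+I_2+I_3.$$

*Term $I_1$.* By (5) and $\sigma(K)<\sigma(2K)$, we have $I_1=o\big(\Psi(u/\sigma(2K))\big)$. This is $o(p(u))$, by (6) with $t=2K$.

*Term $I_2$.* For $t\in(K,t_u]$ we have $u/\sigma(t)\ge K$. Thus Lemma 4.1 yields

$$I_2\le(1+\varepsilon)\int_{(K,t_u]}\Psi\big(u/\sigma(t)\big)\,dF_T(t)\le(1+\varepsilon)\,p(u).$$

*Term $I_3$.* We have $\sigma(t_u/2)\ge\sigma(t_u)/2=u/(2K)$. Hence (6) with $t=t_u/2$, followed by (B3), gives

$$\frac{I_3}{p(u)}\le\frac{\mathbb P(T>t_u)}{\Psi(2K)\,\mathbb P(T>t_u/2)}\to0.$$

Altogether, $\limsup_{u\to\infty}\mathbb P(M(T)>u)/p(u)\le1+\varepsilon$. Letting $\varepsilon\downarrow0$ proves the theorem. $\square$
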